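\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of an upper bound for the moments of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Milinovich's theorem that, on the Riemann Hypothesis, the mean of $|\zeta'(\rho)|^{2k}$ over the zeros up to height $T$ is $O((\log T)^{k(k+2)+\varepsilon})$. No Dirichlet polynomial is averaged over the zeros. The proof covers every real $k>0$ and every higher derivative.
\end{abstract}

\maketitle

\section{Introduction \& statement of the results}

Write $\rho=\beta+i\gamma$ for the non-trivial zeros of the Riemann zeta-function, repeated according to multiplicity, and $N(T)\sim\frac{T}{2\pi}\log T$ for the number of them with $0<\gamma\le T$. The subject of this note is the size of
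\[
J_k(T)=\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k}\qquad(k>0).
\]

The expected order of magnitude is $(\log T)^{k(k+2)}$. This prediction is due to Gonek \cite{Gon89} and Hejhal \cite{Hej89}, and Hughes, Keating, and O'Connell \cite{HKO00} sharpened it to a conjectural asymptotic formula. On the Riemann Hypothesis (RH), the order of magnitude was found by Gonek \cite{Gon84} for $k=1$ and by Ng \cite{Ng04} for $k=2$. General lower bounds appear in \cite{MN14,Gao21}. In the other direction, Milinovich \cite{Mil10} proved the case $k\in\mathbb N$ of the following statement; his main theorem is the case $\ell=1$.

\begin{theorem}\label{th1}
Suppose that RH holds, and fix real numbers $k,\varepsilon>0$ and an integer $\ell\ge1$. For all large $T$,
\[
\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta^{(\ell)}(\rho)|^{2k}\ll_{k,\ell,\varepsilon}(\log T)^{k(k+2\ell)+\varepsilon}.
\]
In particular, $J_k(T)\ll_{k,\varepsilon}(\log T)^{k(k+2)+\varepsilon}$.
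\end{theorem}

Milinovich's proof adapts Soundararajan's method \cite{Sou09} for the moments of $\zeta(\frac12+it)$. Kirila \cite{Kir20} later removed the $\varepsilon$ from the bound for $J_k(T)$, for all real $k>0$, by adapting Harper's refinement \cite{Har13}. Both authors rebuild the continuous argument on the set of zeros. They therefore have to average high powers of Dirichlet polynomials over the zeros, which they do with the Landau--Gonek formula \cite{Gon93}.

We show that this step can be omitted. When many zeros of an analytic function lie in a small disc, the function and its derivatives are exponentially small there, compared with the maximum on a larger disc. The sum of $|\zeta'(\rho)|^{2k}$ is thus controlled by an area integral of $|\zeta(s)|^{2k}$, however the zeros are spaced (Lemma \ref{disc}). Theorem \ref{th1} then reduces to the following estimate.

\begin{theorem}\label{th2}
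Suppose that RH holds, and fix real numbers $k,\varepsilon>0$. For all large $T$, uniformly for $|\sigma-\frac12|\le6/\log T$,
\[
\int_{T/2}^{3T}|\zeta(\sigma+it)|^{2k}\,dt\ll_{k,\varepsilon}T(\log T)^{k^2+\varepsilon}.
\]
\end{theorem}

For $\sigma=\frac12$ this is Soundararajan's theorem, and the extension to nearby lines is recorded in \cite[\S4]{Mil11}. Since it carries the arithmetic difficulty, we prove it in full, and here there is a second simplification. The proofs in \cite{Sou09,Mil10} estimate the frequency of large values in three ranges, with parameters chosen separately in each. We use one choice of parameters throughout. It gives a pointwise majorant \eqref{major} for $|\zeta|^{2k}$ whose integral is bounded by the exponential series. We need neither Littlewood's bound for $\zeta(s)$ nor a conditional estimate for the sum over squares of primes.

The proof of Theorem \ref{th1} occupies \S\S2--5. Its inputs are classical: the partial fraction expansion and an explicit formula for $\zeta'/\zeta$, the estimates of Stirling and Mertens, and the mean-value theorem for Dirichlet polynomials. In \S6, which is not needed for that proof, we recover the bound of \cite{Mil10} for shifted moments and deduce Kirila's bound from Harper's.

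Several ingredients are borrowed. Lemmas \ref{log} and \ref{mean} are small variants of the Proposition and Lemma 3 of \cite{Sou09}, with essentially the same proofs. The idea of tying the length of the prime sum to the size of $\zeta$, and then cutting the sum in two, also comes from that paper. Harper \cite{Har13} treats prime squares by moments, and pointwise majorants are used by Heap, Radziwi\l\l, and Soundararajan \cite{HRS19}. Dividing out the zeros, as in Lemma \ref{disc}, is the familiar device behind Jensen's inequality. The closest precedent that we know for our use of it is \cite{Mil11}, where the maxima of $|\zeta(\frac12+it)|$ between consecutive zeros are related to continuous moments by a real-variable identity.

\section{An upper bound for $\log|\zeta(s)|$ near the critical line}

From now on $T$ is large, $p$ is a prime, and $\Lambda$ is von Mangoldt's function. We put
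\[
I=[T/2,3T],\qquad \mathcal R=\{\sigma+it:\ |\sigma-\tfrac12|\le6/\log T,\ t\in I\}.
\]
This section gives a form of Soundararajan's inequality that is valid on both sides of the critical line.

\begin{lemma}\label{log}
Suppose that RH holds. Let $6\le m\le\log T$ and $x=T^{1/m}$. There are numbers $0\le a_n\le n^{-1/2}$, supported on prime powers and depending only on $n$ and $x$, such that
\[
\log|\zeta(\sigma+it)|\le\Re\sum_{n\le x}a_nn^{-it}+m+O(1)\qquad(\sigma+it\in\mathcal R).
\]
The implied constant is absolute.
\end{lemma}

\begin{proof}
By continuity we may suppose that $t$ is not the ordinate of a zero. Put $s_u=\frac12+u+it$ and $\delta=1/\log x=m/\log T$, so that $|\sigma-\frac12|\le\delta\le1$. The partial fraction expansion of $\zeta'/\zeta$ \cite[\S12]{Dav} and Stirling's formula give, for $|u|\le1$,
\begin{equation}\label{had}
\Re\frac{\zeta'}{\zeta}(s_u)=F(u)-\tfrac12\log T+O(1),\qquad
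F(u)=\sum_\gamma\frac{u}{u^2+(t-\gamma)^2}.
\end{equation}
The function $F$ is odd, and positive for $u>0$, so its integral over $[\sigma-\frac12,\delta]$ is non-negative. Integrating \eqref{had} over this interval therefore yields
\begin{equation}\label{shift}
\log|\zeta(\sigma+it)|\le\log|\zeta(s_\delta)|+\tfrac m2+O(1).
\end{equation}

Next we use the unconditional explicit formula
\begin{equation}\label{expl}
\begin{split}
\sum_{n\le x}\frac{\Lambda(n)}{n^s}\log\frac xn
={}&-\frac{\zeta'}{\zeta}(s)\log x-\Big(\frac{\zeta'}{\zeta}\Big)'(s)-\sum_\rho\frac{x^{\rho-s}}{(\rho-s)^2}\\
&+\frac{x^{1-s}}{(1-s)^2}-\sum_{j\ge1}\frac{x^{-2j-s}}{(2j+s)^2},
\end{split}
\end{equation}
valid away from the zeros and the pole. It comes from moving the contour to the left in $\frac1{2\pi i}\int-\frac{\zeta'}{\zeta}(s+w)x^ww^{-2}\,dw$; see \cite[Lemma 1]{Sou09}. At $s=s_u$ with $u\ge\delta$, the sum over $\rho$ has modulus at most $x^{-u}F(\delta)/\delta$, and the second line is $O(x^{-u})$. Multiply \eqref{expl} by $\delta$, take real parts, and integrate over $u\ge\delta$. With
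\[
a_n=\frac{\Lambda(n)}{n^{1/2+\delta}\log n}\,\frac{\log(x/n)}{\log x}\quad(2\le n\le x),\qquad a_1=0,
\]
and since $\int_\delta^\infty x^{-u}\,du=\delta/e$, we obtain
\begin{align*}
\Re\sum_{n\le x}a_nn^{-it}
&\ge\log|\zeta(s_\delta)|+\delta\,\Re\frac{\zeta'}{\zeta}(s_\delta)-\frac{\delta F(\delta)}e+O(1)\\
&\ge\log|\zeta(s_\delta)|-\tfrac m2+O(1).
\end{align*}
The last step uses \eqref{had} and $F(\delta)>0$. Together with \eqref{shift}, this proves the lemma.
\end{proof}

\section{A mean-value estimate}

We recall the mean-value theorem \cite[Corollary 3]{MV74} in the form
\begin{equation}\label{mv}
\int_I\Big|\sum_{n\le T}b_nn^{-it}\Big|^2dt\ll T\sum_{n\le T}|b_n|^2\qquad(b_n\in\mathbb C).
\end{equation}
The next lemma is usually stated for primes. Allowing coprime integers lets us include squares of primes at no cost.

\begin{lemma}\label{mean}
Let $m\in\mathbb N$, and let $\mathcal Q$ be a set of pairwise coprime integers in $(1,T^{1/m}]$. For any complex numbers $c_q$, with an absolute implied constant,
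\[
\int_I\Big|\sum_{q\in\mathcal Q}c_qq^{-it}\Big|^{2m}dt\ll T\,m!\Big(\sum_{q\in\mathcal Q}|c_q|^2\Big)^m.
\]
\end{lemma}

\begin{proof}
The $m$th power of the sum is $\sum_{n\le T}b_nn^{-it}$, where $b_n=\sum_{q_1\cdots q_m=n}c_{q_1}\cdots c_{q_m}$. By coprimality, $n$ determines the $q_j$ up to order, so $b_n$ has at most $m!$ terms. The Cauchy--Schwarz inequality gives $\sum|b_n|^2\le m!(\sum|c_q|^2)^m$. Now apply \eqref{mv}.
\end{proof}

\section{The proof of Theorem \ref{th2}}

Fix a positive integer $A$ so large that $k^2e^{4k/A}<k^2+\varepsilon$. Implied constants in this section depend only on $k$ and $\varepsilon$. Put
\[
B=\frac Ak+2,\qquad L=\sum_{p\le T}\frac1p=\log\log T+O(1).
\]
For each integer $m$ with $6\le m\le\log T$, take $x=T^{1/m}$ and $a_n$ from Lemma \ref{log}, let $z=T^{1/(Am)}$, and define
\[
P_m(t)=\sum_{p\le z}a_pp^{-it},\qquad
Q_m(t)=\sum_{z<p\le x}a_pp^{-it}+\sum_{p\le\min(z,\sqrt x)}a_{p^2}p^{-2it}.
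\]
By Mertens' estimate,
\[
\sum_{z<p\le x}\frac1p\le\frac1{\log z}\sum_{p\le x}\frac{\log p}p\ll\frac{\log x}{\log z}=A.
\]
Hence the squares of the coefficients of $Q_m$ have sum $O(1)$. Also, the terms of Lemma \ref{log} that we have left out, namely $n=p^2$ with $p>z$ and $n=p^j$ with $j\ge3$, contribute $O(1)$. Lemmas \ref{log} and \ref{mean} thus provide a constant $C=C(A)\ge1$ such that
\begin{equation}\label{PQ}
\log|\zeta(\sigma+it)|\le|P_m(t)|+|Q_m(t)|+m+C\qquad(\sigma+it\in\mathcal R)
\end{equation}
and
\begin{equation}\label{mom}
\int_I|P_m|^{2Am}\,dt\ll T\,(Am)!\,L^{Am},\qquad\int_I|Q_m|^{2m}\,dt\ll T\,(Cm)^m.
\end{equation}

We claim that, for every $s=\sigma+it\in\mathcal R$,
\begin{equation}\label{major}
|\zeta(s)|^{2k}\ll1+\sum_{6\le m\le\log T}e^{2kBm}\bigg(\Big|\frac{kP_m(t)}{Am}\Big|^{2Am}+\Big|\frac{Q_m(t)}m\Big|^{2m}\bigg).
\end{equation}
This is clear if $\log|\zeta(s)|<6B+C$. Otherwise, let $m\ge6$ be the integer for which
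\[
Bm+C\le\log|\zeta(s)|<B(m+1)+C.
\]
The trivial bound $\zeta(s)\ll T$ shows that $m\le\log T$, since $B>2$. By \eqref{PQ} we have $|P_m(t)|+|Q_m(t)|\ge Am/k+m$, so $|P_m(t)|\ge Am/k$ or $|Q_m(t)|\ge m$. The $m$th term of \eqref{major} is therefore at least $e^{2kBm}\gg|\zeta(s)|^{2k}$, which proves the claim.

Now integrate \eqref{major} using \eqref{mom}. In the terms involving $P_m$ write $n=Am$, so that $2kBm=2n+4kn/A$. With $Y=k^2e^{4k/A}L$, the result is
\[
\frac1T\int_I|\zeta(\sigma+it)|^{2k}\,dt\ll1+\sum_{n\ge1}\frac{e^{2n}\,n!}{n^{2n}}\,Y^n+\sum_{m\ge1}\Big(\frac{Ce^{2kB}}m\Big)^m.
\]
The last series converges and is independent of $T$. By Stirling's formula $e^{2n}n!/n^{2n}\ll n/n!$, so the other series is
\[
\ll\sum_{n\ge1}\frac{nY^n}{n!}=Ye^Y\ll(\log\log T)(\log T)^{k^2e^{4k/A}}\ll(\log T)^{k^2+\varepsilon}.
\]
This proves Theorem \ref{th2}.\qed

\section{From Theorem \ref{th2} to Theorem \ref{th1}}

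The passage from integrals to sums over zeros rests on a lemma about arbitrary analytic functions. Let $D(w,r)$ be the closed disc with center $w$ and radius $r$.

\begin{lemma}\label{disc}
Let $k>0$ and $\ell\in\mathbb N$, and let $f\not\equiv0$ be analytic on $D(w,6r)$. If $z_1,\dots,z_N$ are the zeros of $f$ in $D(w,r)$, repeated according to multiplicity, then
\[
\sum_{j=1}^N|f^{(\ell)}(z_j)|^{2k}\ll_{k,\ell}r^{-2k\ell-2}\iint_{D(w,6r)}|f(\sigma+it)|^{2k}\,d\sigma\,dt.
\]
\end{lemma}

\begin{proof}
After a change of variable we may take $w=0$ and $r=1$. Let $M$ be the maximum of $|f|$ on the circle $|s|=5$. The analytic function $f(s)/\prod_j(s-z_j)$ has modulus at most $4^{-N}M$ on that circle, and hence inside it. It follows that $|f(s)|\le(3/4)^NM$ for $|s|\le2$. Cauchy's estimate on each disc $D(z_j,1)$ now gives
\[
\sum_{j=1}^N|f^{(\ell)}(z_j)|^{2k}\le(\ell!)^{2k}\,N(3/4)^{2kN}M^{2k}\ll_{k,\ell}M^{2k},
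\]
uniformly in $N$. Finally, $|f|^{2k}$ is subharmonic, so $M^{2k}$ is at most the mean of $|f|^{2k}$ over the unit disc centered at a point where $M$ is attained. That disc lies in $D(0,6)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $r=1/\log T$ and $w_j=\frac12+i(T+jr)$ for $0\le j\le T/r$. On RH, the discs $D(w_j,r)$ cover the zeros with $T<\gamma\le2T$. The discs $D(w_j,6r)$ lie in $\mathcal R$, and no point belongs to more than $13$ of them. Summing Lemma \ref{disc} over $j$, we find that
\begin{equation}\label{transfer}
\sum_{T<\gamma\le2T}|\zeta^{(\ell)}(\rho)|^{2k}\ll_{k,\ell}(\log T)^{2k\ell+2}\iint_{\mathcal R}|\zeta(\sigma+it)|^{2k}\,d\sigma\,dt.
\end{equation}
As $\mathcal R$ has width $12/\log T$, Theorem \ref{th2} shows that the right-hand side is
\[
\ll T(\log T)^{k(k+2\ell)+1+\varepsilon}.
\]
Apply this with $T/2,T/4,\dots$ in place of $T$, stopping at a fixed large height, below which the zeros contribute $O(1)$. Adding these bounds and dividing by $N(T)\asymp T\log T$ completes the proof.
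\end{proof}

\section{Shifted moments and the sharp bound}

Milinovich reaches his theorem by way of a bound for shifted moments \cite[Theorem 1.2]{Mil10}. We did not need that bound, but it also follows from the work above.

\begin{theorem}\label{th3}
Suppose that RH holds, and fix $k,\varepsilon>0$. For all large $T$, uniformly for complex $\alpha$ with $|\alpha|\le1$ and $|\Re\alpha|\le1/\log T$,\footnote{This is the range treated in \cite[\S6]{Mil10}. The condition on $\Re\alpha-\frac12$ in the statement of the theorem in the arXiv version is a misprint.}
\[
\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta(\rho+\alpha)|^{2k}\ll_{k,\varepsilon}(\log T)^{k^2+\varepsilon}.
\]
\end{theorem}

\begin{proof}
Let $\nu(t)$ count the zeros with $|\gamma-t|\le1/\log T$. We first show that, for each fixed integer $m\ge6$,
\begin{equation}\label{nu}
\int_I\nu(t)^{2m}\,dt\ll_mT.
\end{equation}
Estimates of this type go back to Selberg and Fujii \cite{Fuj74}, and the use of the Fej\'er kernel below is standard. Put $x=T^{1/m}$. Differentiating the partial fraction expansion gives $(\zeta'/\zeta)'(\frac12+it)=\sum_\gamma(t-\gamma)^{-2}+O(1)$ when $t\in I$ is not an ordinate. By this and \eqref{had}, the real part of \eqref{expl} at $s=\frac12+it$ reads
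\[
\sum_\gamma\frac{1-\cos((t-\gamma)\log x)}{((t-\gamma)\log x)^2}
=\frac m2-\Re\sum_{p\le x}\frac{\log p\,\log(x/p)}{p^{1/2+it}\log^2x}+O(1).
\]
Here the higher prime powers have been absorbed into $O(1)$, using $\sum_{p\le x}(\log p)/p\ll\log x$. The left-hand side is $\gg\nu(t)$, and the squares of the coefficients on the right have sum $O(1)$. So \eqref{nu} follows from Lemma \ref{mean}.

Subharmonicity on the discs $D(\rho+\alpha,1/\log T)$ gives
\[
\sum_{T<\gamma\le2T}|\zeta(\rho+\alpha)|^{2k}\ll(\log T)\max_{|\sigma-\frac12|\le\frac2{\log T}}\int_{T-2}^{2T+2}\nu(t-\Im\alpha)\,|\zeta(\sigma+it)|^{2k}\,dt.
\]
Apply H\"older's inequality with exponents $2m$ and $q=2m/(2m-1)$. By \eqref{nu} and Theorem \ref{th2}, with $kq$ in place of $k$, the integral is $\ll T(\log T)^{k^2q+\varepsilon/2}$. Choose $m$ so that $k^2q\le k^2+\varepsilon/2$, and sum over dyadic ranges as before. The condition on $\alpha$ remains valid when $T$ is decreased.
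\end{proof}

Finally, the factor $(\log T)^\varepsilon$ in Theorem \ref{th1} comes only from Theorem \ref{th2}. It can be removed if one quotes Harper's theorem \cite{Har13} that, on RH, $\int_T^{2T}|\zeta(\frac12+it)|^{2k}dt\ll_kT(\log T)^{k^2}$. Indeed, for an integer $j\ge1+1/k$, the function $g(s)=(1-1/s)\zeta(s)(1+s/T)^{-j}$ is bounded and analytic in $\Re s\ge\frac12$. Thus $|g|^{2k}$ is at most the Poisson integral of its boundary values, and for $\sigma\ge\frac12$ we get
\[
\int_{\mathbb R}|g(\sigma+it)|^{2k}\,dt\le\int_{\mathbb R}|g(\tfrac12+it)|^{2k}\,dt\ll_kT(\log T)^{k^2}.
\]
On $\mathcal R$ we have $|g|\asymp_k|\zeta|$, and $|\zeta(\sigma+it)|\asymp|\zeta(1-\sigma+it)|$ by the functional equation. Hence \eqref{transfer} gives Theorem \ref{th1} with $\varepsilon=0$, which includes Kirila's bound for $J_k(T)$.

\begin{thebibliography}{99}

\bibitem{Dav} H. Davenport, Multiplicative Number Theory, 3rd ed., Springer, New York, 2000.

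\bibitem{Fuj74} A. Fujii, On the zeros of Dirichlet $L$-functions. I. Trans. Amer. Math. Soc. {\bf 196} (1974), 225--235.

\bibitem{Gao21} P. Gao, Sharp lower bounds for moments of $\zeta'(\rho)$. arXiv:2106.03057.

\bibitem{Gon84} S. M. Gonek, Mean values of the Riemann zeta-function and its derivatives. Invent. Math. {\bf 75} (1984), 123--141.

\bibitem{Gon89} S. M. Gonek, On negative moments of the Riemann zeta-function. Mathematika {\bf 36} (1989), 71--88.

\bibitem{Gon93} S. M. Gonek, An explicit formula of Landau and its applications to the theory of the zeta function. Contemp. Math. {\bf 143} (1993), 395--413.

\bibitem{Har13} A. J. Harper, Sharp conditional bounds for moments of the Riemann zeta function. arXiv:1305.4618.

\bibitem{HRS19} W. Heap, M. Radziwi\l\l, and K. Soundararajan, Sharp upper bounds for fractional moments of the Riemann zeta function. Q. J. Math. {\bf 70} (2019), 1387--1396.

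\bibitem{Hej89} D. Hejhal, On the distribution of $\log|\zeta'(\frac12+it)|$. Number Theory, Trace Formulas, and Discrete Groups, Academic Press, 1989, 343--370.

\bibitem{HKO00} C. P. Hughes, J. P. Keating, and N. O'Connell, Random matrix theory and the derivative of the Riemann zeta-function. Proc. Roy. Soc. London A {\bf 456} (2000), 2611--2627.

\bibitem{Kir20} S. Kirila, An upper bound for discrete moments of the derivative of the Riemann zeta-function. Mathematika {\bf 66} (2020), 475--497. arXiv:1804.08826.

\bibitem{Mil10} M. B. Milinovich, Upper bounds for moments of $\zeta'(\rho)$. Bull. London Math. Soc. {\bf 42} (2010), 28--44. arXiv:0806.0786.

\bibitem{Mil11} M. B. Milinovich, Moments of the Riemann zeta-function at its relative extrema on the critical line. Bull. London Math. Soc. {\bf 43} (2011), 1119--1129. arXiv:1106.1154.

\bibitem{MN14} M. B. Milinovich and N. Ng, Lower bounds for moments of $\zeta'(\rho)$. arXiv:0706.2321.

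\bibitem{MV74} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality. J. London Math. Soc. (2) {\bf 8} (1974), 73--82.

\bibitem{Ng04} N. Ng, The fourth moment of $\zeta'(\rho)$. Duke Math. J. {\bf 125} (2004), 243--266.

\bibitem{Sou09} K. Soundararajan, Moments of the Riemann zeta function. Ann. of Math. (2) {\bf 170} (2009), 981--993. arXiv:math/0612106.

\end{thebibliography}

\end{document}
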